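\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\per}{\mathcal T}
\newcommand{\proj}{\mathcal P}
\newcommand{\projc}{\mathcal P_\bot}
\newcommand{\cone}{\mathcal C}
\newcommand{\rest}{\mathscr R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\title{Time-periodic Navier--Stokes flows with a drift term:\\ Asymptotic profile without assuming a finite Dirichlet integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Oseen expansion at spatial infinity is established for time-periodic distributional solutions to the three-dimensional Navier--Stokes equations with a non-zero drift term. Neither a finite Dirichlet integral, nor finite oscillatory energy, nor a global Serrin-type condition is assumed. It suffices that the velocity tends to zero at infinity and that the Dirichlet integral of its time average grows at most like $R^\alpha$, $\alpha<2/3$, in an arbitrarily narrow upstream cone. An unbounded time-periodic weak solution with a smooth, compactly supported force is also constructed.
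\end{abstract}

\section{Introduction}

We study the far field of a solution to
\begin{equation}\label{ns}
\left\{\begin{aligned}
&\partial_tu-\Delta u-\lambda\partial_1u+\nabla\mathfrak p+u\cdot\nabla u=f&&\text{in }\T\times\R^3,\\
&\Div u=0&&\text{in }\T\times\R^3,\\
&\lim_{|x|\to\infty}u(t,x)=0,
\end{aligned}\right.
\end{equation}
where $\T:=\R/\per\mathbb Z$ and $\lambda\ne0$. This system describes a $\per$-periodic viscous flow, seen from an object that travels with velocity $\lambda e_1$. Far away one expects the profile
\begin{equation}\label{profile}
u(t,x)\approx\Gamma(x)\cdot\frac1\per\int_0^\per\!\!\int_{\R^3}f\,dx\,dt,
\end{equation}
where $\Gamma$ is the Oseen fundamental solution. Our aim is to justify \eqref{profile} with little information on $u$ beyond \eqref{ns} itself.

For steady flows, \textsc{Finn} \cite{Finn} obtained the profile under the assumption $u=O(|x|^{-1/2-\eps})$. \textsc{Babenko} \cite{Babenko} and \textsc{Galdi} (see \cite{Galdi}) obtained it when the Dirichlet integral is finite. In the time-periodic case, \textsc{Galdi} and \textsc{Kyed} \cite[Theorem 2.2]{GK} proved \eqref{profile}, with an error $O(|x|^{-3/2+\eps})$ for $|x|\ge1$, under the three hypotheses
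\begin{align}
&u\in L^2(\T;L^6(\R^3)),\qquad\nabla u\in L^2(\T\times\R^3),\label{h1}\\
&\projc u\in L^\infty(\T;L^2(\R^3)),\label{h2}\\
&\projc u\in L^r(\T\times\R^3)\quad\text{for some }r\in(5,\infty).\label{h3}
\end{align}
Here $\proj u$ is the time average of $u$ and $\projc u:=u-\proj u$. Under the same hypotheses, \textsc{Eiter} \cite{Eiter} found anisotropic remainder estimates and separate expansions of $\proj u$ and $\projc u$. Exterior domains were treated by \textsc{Eiter} and \textsc{Galdi} \cite{EG} and by \textsc{Eiter} and \textsc{Silvestre} \cite{ES}. All these time-periodic results assume \eqref{h1}, \eqref{h2} and a global condition of Serrin type.

We show that \eqref{h1}--\eqref{h3} can be replaced by a single condition. It allows the Dirichlet integral to diverge at a polynomial rate, and it concerns only the time average of the incoming flow. No rate is prescribed in the wake. As far as we know, the statement is new for steady flows as well. We also show that \eqref{h3} does not follow from \eqref{h1} and \eqref{h2}, a possibility left open in \cite{GK}.

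The idea of the proof is to regard $x_1$ as time. The mean flow then resembles a two-dimensional flow, whose vorticity is the streamwise vorticity. The latter is produced only by variations of the Bernoulli function, as in the classical theory of secondary flow \cite{Hawthorne}. Roughly speaking, a cross-section with small enstrophy $z$ is followed by cross-sections with comparable enstrophy over a distance $z^{-3}$. The growth rate $R^\alpha$ provides a cross-section at distance $R$ with $z=R^{\alpha-1}$, and $z^{-3}\gg R$ precisely when $\alpha<2/3$. Selecting a good cross-section and propagating its smallness is modelled on \textsc{Leray}'s proof of eventual regularity \cite{Leray}. We use the maximum principle for the Bernoulli function as in \cite{GW}, and an estimate of a Green's function in the spirit of \textsc{Nash} \cite{Nash}.

\section{Statement of the main results}

We work on the group $G:=\T\times\R^3$, with the measure on $\T$ normalized to have mass one.

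\begin{defn}\label{def}
A solenoidal vector field $u$ is a \emph{very weak solution} to \eqref{ns} if
\begin{enumerate}
\item $u\in L^q_{loc}(G)^3$ for some $q>2$,
\item $\|u\|_{L^\infty(\T\times\{|x|>R\})}\to0$ as $R\to\infty$,
\item for all solenoidal $\Phi\in C_0^\infty(G)^3$,
\[
-\int_Gu\cdot(\partial_t\Phi+\Delta\Phi-\lambda\partial_1\Phi)-\int_G u\otimes u:\nabla\Phi=\int_Gf\cdot\Phi .
\]
\end{enumerate}
\end{defn}

Such a solution may be singular in a bounded region. If $f\in C_0^\infty(G)^3$, it is smooth in $x$ for large $|x|$; see Lemma \ref{osc}. The profiles are given by the fundamental solutions
\begin{align*}
\Gamma_{ij}(x)&:=\frac1{4\pi|\lambda|}(\delta_{ij}\Delta-\partial_i\partial_j)\int_0^{(|\lambda||x|+\lambda x_1)/2}\frac{1-e^{-\sigma}}\sigma\,d\sigma,\\
\Gamma_\bot&:=\mathscr F_G^{-1}\bigg[\frac{1_{\{k\neq0\}}}{|\xi|^2+i(\frac{2\pi}\per k-\lambda\xi_1)}\Big(I-\frac{\xi\otimes\xi}{|\xi|^2}\Big)\bigg].
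\end{align*}
We put $d(x):=1+|\lambda||x|+\lambda x_1$ and $x':=(x_2,x_3)$. The \emph{upstream cones} are the sets
\[
\cone_\delta:=\{x\in\R^3:\ |x'|<\delta\lambda x_1\},\qquad\delta>0.
\]

\begin{thm}\label{main}
Let $\lambda\neq0$, $f\in C_0^\infty(G)^3$, and let $u$ be a very weak solution to \eqref{ns}. Assume that, for some $\delta>0$, $R_0>0$ and $\alpha<\frac23$,
\begin{equation}\label{growth}
\int_{\cone_\delta\cap\{R_0<|x|<R\}}|\nabla\proj u|^2\,dx=O(R^\alpha)\qquad\text{as }R\to\infty.
\end{equation}
Then there is $R_1$ such that $\nabla u\in L^2(\T\times\{|x|>R_1\})$ and, almost everywhere in that set,
\begin{align}
\proj u(x)&=\Gamma(x)\cdot\int_Gf+\rest_0(x),&|\rest_0(x)|&\le C\big(|x|\,d(x)\big)^{-\frac32}\log|x|,\label{exp0}\\
\projc u(t,x)&=\Big[\Gamma_\bot(\cdot,x)*_\T\int_{\R^3}f(\cdot,y)\,dy\Big](t)+\rest_\bot(t,x),&|\rest_\bot(t,x)|&\le C|x|^{-4}.\label{exp1}
\end{align}
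\end{thm}

There is no restriction on the size of $f$. By \cite[Lemma 5.1]{GK}, a solution with the properties \eqref{h1}--\eqref{h3} is a smooth very weak solution, and it satisfies \eqref{growth} with $\alpha=0$. Thus Theorem \ref{main} contains \cite[Theorem 2.2]{GK}. The remainder estimates are those of \cite{Eiter}; what is new is the hypothesis. Near infinity, \eqref{h1}--\eqref{h3} become conclusions.

The restriction to large $|x|$ cannot be avoided.

\begin{thm}\label{example}
For every $\lambda\ne0$ and $\per>0$ there are $f\in C_0^\infty(G)^3$ and a very weak solution $u$ that satisfies \eqref{h1} and \eqref{h2} and is essentially unbounded in $\T\times\{|x|\ge1\}$.
\end{thm}

Hence \cite[Theorem 2.2]{GK}, as stated, becomes false when \eqref{h3} is deleted, whereas Theorem \ref{main} applies to this solution. Theorem \ref{example} is derived from the recent blow-up theorem for the forced initial-value problem, which is quoted in Section \ref{secex}. Theorem \ref{main} does not depend on it.

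Two questions remain unanswered. First, every very weak solution satisfies \eqref{growth} with $\alpha=2$, and we do not know whether $\frac23$ is optimal or whether \eqref{growth} can be dropped. Second, we do not decide whether \eqref{h1} and \eqref{h2} alone imply uniform convergence at infinity.

\section{Notation}

We write $B_r(x)$ for open balls, $B_r:=B_r(0)$, $B^r:=\R^3\setminus B_r$, and $\fint$ for a mean value. For a vector field $v$ we put $v':=(v_2,v_3)$. Repeated indices are summed. The constants $C,c>0$ may change from line to line.

The substitution $u(t,x)=-\lambda\tilde u(\lambda^2t,-\lambda x)$ reduces \eqref{ns} to the case $\lambda=-1$, which we assume from now on. The fluid then comes from $x_1=-\infty$, and $\cone_\delta=\{|x'|<-\delta x_1\}$.

Fix a radial $\rho\in C_0^\infty(B_1)$ with integral one and put $\rho_\ell:=\ell^{-3}\rho(\cdot/\ell)$. By Newton's theorem, $\rho_{1/2}-\rho=\Delta\vartheta$ for some $\vartheta\in C_0^\infty(B_1)$. With $\vartheta_\ell:=\ell^{-1}\vartheta(\cdot/\ell)$ we define
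\[
S_\ell F:=(\rho_{\ell/2}-\rho_\ell)*F=\vartheta_\ell*\Delta F .
\]
We often use that $|\nabla^j\vartheta_\ell*F(x)|\le C\ell^{2-j}\fint_{B_\ell(x)}|F|$.

\section{Reformulation as a steady-state problem}

We recall from \cite[Theorem 1.1]{EK} that $\nabla\Gamma_\bot\in L^1(G)$ and
\begin{equation}\label{gperp}
\|\nabla^j\Gamma_\bot(\cdot,x)\|_{L^r(\T)}\le C|x|^{-3-j}\qquad(|x|\ge1,\ 1\le r<\infty).
\end{equation}
Put $k_\bot(x):=\|\nabla\Gamma_\bot(\cdot,x)\|_{L^1(\T)}$. Splitting the convolution at $|y|=|x|/2$ gives
\begin{equation}\label{kconv}
k_\bot*(1+|\cdot|)^{-j}\le C(1+|\cdot|)^{-j}\qquad(j=0,3,4).
\end{equation}
In this section $u$ is any very weak solution with $f\in C_0^\infty(G)^3$. We write $\bar u:=\proj u$ and $w:=\projc u$.

\begin{lem}\label{osc}
All spatial derivatives of $u$ are bounded for large $|x|$. Moreover,
\begin{equation}\label{repw}
w=\Gamma_\bot*f-\nabla\Gamma_\bot*\projc(u\otimes u),
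\end{equation}
and, uniformly in $t$, $w=O(|x|^{-3})$ and $\nabla^jw=O(|x|^{-5/2})$ for every $j$.
\end{lem}

\begin{proof}
The first assertion is the interior regularity of bounded solutions, which follows by bootstrapping in the vorticity equation; see \cite{Serrin}.

The right-hand side of \eqref{repw} is well defined and tends to zero at infinity. The difference of the two sides is solenoidal and has zero time average. Its curl is a tempered distribution annihilated by $\partial_t-\Delta+\partial_1$, and so vanishes by \cite[Lemma 4.2]{GK}. The difference is therefore harmonic in $x$, and hence zero.

We have $\projc(u\otimes u)=\bar u\otimes w+w\otimes\bar u+\projc(w\otimes w)$. Put $m(x):=1_{B^R}(x)\|w(\cdot,x)\|_{L^\infty(\T)}$ with $R$ large. By \eqref{gperp}, and since $q>2$, the part of $u\otimes u$ in $B_R$ contributes $O(|x|^{-4})$ to \eqref{repw}. Thus
\[
m\le C_R(1+|\cdot|)^{-3}+C\|u\|_{L^\infty(\T\times B^R)}\,k_\bot*m .
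\]
Since $m$ is bounded, iteration with \eqref{kconv} yields $m\le C(1+|\cdot|)^{-3}$. Interpolation with the bounded higher derivatives gives the last assertion.
\end{proof}

\begin{lem}\label{cutoff}
For every $\eps_0>0$ there are smooth $v,p,g$ on $\R^3$ such that
\begin{equation}\label{steady}
Lv+\nabla p=g,\qquad\Div v=0,\qquad\text{where}\quad L:=-\Delta+U\cdot\nabla,\quad U:=e_1+v .
\end{equation}
Moreover, $v=\bar u$ for large $|x|$, $\|v\|_\infty\le\eps_0$, all derivatives of $v$ are bounded, and $\nabla^jg=O(|x|^{-5})$ for every $j$.
\end{lem}

\begin{proof}
The field $\bar u$ solves the steady equations with force $\proj f-\Div\proj(w\otimes w)$ and some pressure $\bar p$. Let $\chi$ be smooth, with $\chi=0$ near $\overline{B_1}$ and $\chi=1$ near $B^2$, and put $\chi_R:=\chi(\cdot/R)$. As $\bar u$ is solenoidal in $\R^3$, the function $\nabla\chi_R\cdot\bar u$ has integral zero. Bogovski\u\i's formula \cite[Section III.3]{Galdi} gives a smooth $b$, supported in $\{R<|x|<2R\}$, with $\Div b=-\nabla\chi_R\cdot\bar u$. By scaling, $\|b\|_\infty\le C\|\bar u\|_{L^\infty(B^R)}$. Take $v:=\chi_R\bar u+b$ and $p:=\chi_R\bar p$ with $R$ large, and use Lemma \ref{osc}.
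\end{proof}

Let $\eps_0\le\frac12$, so that $U_1\ge\frac12$. We introduce
\[
\omega:=\curl v,\qquad H:=p+v_1+\tfrac12|v|^2,\qquad P:=p+\tfrac12|v'|^2,\qquad\beta:=\omega_1/U_1 .
\]

\begin{lem}\label{ident}
The following identities hold:
\begin{gather}
L\omega=\omega\cdot\nabla v+\curl g,\qquad LH=-|\omega|^2+U\cdot g-\Div g,\label{LH}\\
U_1(\beta U-\omega)=e_1\times(\nabla H-g)+\nabla\omega_1-\partial_1\omega,\label{lamb}\\
L\beta=\Div F,\qquad F:=U_1^{-1}\big(\beta\nabla v_1+v_1\partial_1\omega-v_1\,e_1\times\nabla P-e_1\times g\big).\label{Lbeta}
\end{gather}
\end{lem}

\begin{proof}
The equations \eqref{LH} are classical. Write \eqref{steady} as $U\times\omega=\nabla H+\curl\omega-g$ and take the vector product with $e_1$ to obtain \eqref{lamb}. Since $H=P+\frac12(U_1^2-1)$, we have
\[
\frac{\nabla H}{U_1}=\nabla(v_1+P)-\frac{v_1\nabla P}{U_1},\qquad
\frac{\nabla\omega_1}{U_1}=\nabla\beta+\frac{\beta\nabla v_1}{U_1},\qquad
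\frac{\partial_1\omega}{U_1}=\partial_1\omega-\frac{v_1\partial_1\omega}{U_1}.
\]
Divide \eqref{lamb} by $U_1$ and take the divergence. The fields $U$, $\omega$, $\partial_1\omega$ and $e_1\times\nabla(v_1+P)$ are solenoidal, so \eqref{Lbeta} follows.
\end{proof}

Finally, we split the pressure as $p=p_g+\pi$, with the Newtonian potential $p_g:=\Delta^{-1}\Div g$. Then $p_g=O(|x|^{-2})$, $\nabla p_g=O(|x|^{-3})$, and
\begin{equation}\label{force}
\fint_{B_r(x)}\big(|p_g|+r|g|\big)\le C(r+|x|)^{-2}\qquad(r\ge1).
\end{equation}
The field $\nabla\pi$ is bounded together with its derivatives. By \eqref{steady}, $\nabla p-g$ is the divergence of a bounded field, so $\rho_\ell*\nabla\pi\to0$ uniformly as $\ell\to\infty$. From $\Delta\pi=-\partial_i\partial_j(v_iv_j)$ we obtain
\begin{equation}\label{Spi}
|S_\ell\pi(x)|+\ell|\nabla S_\ell\pi(x)|\le C\fint_{B_\ell(x)}|v|^2,\qquad|\nabla S_\ell\pi(x)|\le C\fint_{B_\ell(x)}|v||\nabla v| .
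\end{equation}
We also have the trivial bound $|S_\ell\pi|+|\nabla S_\ell\pi|\le C\ell$.

\section{Proof of the main theorem}

After renaming $\delta$ and increasing $\alpha$, we may assume that $\delta\le1$, that $\frac12\le\alpha<\frac23$, and that \eqref{growth} holds in $\cone_{2\delta}$. Put $M:=3/\delta$ and
\[
\psi(y):=-y_1-\delta^{-1}\sqrt{(16/\delta)^2+|y'|^2}.
\]
Then $\{\psi>0\}\subset\cone_\delta$, $\psi(y)\le|y|$, $|\nabla\psi|\le2/\delta$ and $|\Delta\psi|\le\frac18$.

We fix $(v,p,g)$ as in Lemma \ref{cutoff}, with $\eps_0$ small in terms of $\delta$ alone, and a number $\kappa>0$, also small in terms of $\delta$. Then
\begin{equation}\label{barrier}
U\cdot\nabla\psi\le-\tfrac12,\qquad L(-\psi)\ge\tfrac14,\qquad Le^{-\kappa\psi}\ge0,
\end{equation}
and
\begin{equation}\label{growthv}
\int_{\cone_{2\delta}\cap B_r}|\nabla v|^2\le Cr^\alpha\qquad(r\ge1).
\end{equation}
The main task is to prove that $\nabla v\in L^2(\R^3)$.

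We first show that the energy in a ball is controlled by the energy upstream of it. Let
\[
Q_r(x):=x+r\{y:\ -M-1<y_1<-M,\ |y'|<2\}.
\]
Note that $\psi\ge\psi(x)+r$ on $Q_r(x)$, and also on $B_r(x-Mre_1)$.

\begin{lem}\label{energy}
For all $x\in\R^3$ and $\ell\ge1$,
\[
\sup_{r\ge\ell}\fint_{B_r(x)}\big(|v|^2+r|\nabla v|^2\big)\le C\sup_{r\ge\ell}\fint_{Q_r(x)}|v|^2+C(\ell+|x|)^{-2}.
\]
\end{lem}

\begin{proof}
It suffices to consider $\ell\ge\ell_0(\delta)$. Put $E:=\sup_{r\ge\ell}\fint_{B_r(x)}|v|^2\le\eps_0^2$.

Choose $0\le\Phi_1\in C_0^\infty(-M-1,2)$, non-increasing on $[-M,2)$, with $\Phi_1\ge1$ and $\Phi_1'\le-1$ on $[-1,1]$. Choose $0\le\Phi_2\in C_0^\infty(\{|y'|<2\})$ equal to one on the unit disc. For $r\ge\ell$ define $\varphi(x+ry):=\Phi_1(y_1)\Phi_2(y')$. This function is supported in $B:=B_{(M+3)r}(x)$. Testing \eqref{steady} with $\varphi v$ gives, for any constant $c_0$,
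\begin{equation}\label{lei}
\int\Big(|\nabla v|^2\varphi-\tfrac12|v|^2\partial_1\varphi\Big)=\int\Big(\tfrac12|v|^2\Delta\varphi+\big(\tfrac12|v|^2+p-c_0\big)v\cdot\nabla\varphi+g\cdot v\,\varphi\Big).
\end{equation}
Here $\partial_1\varphi\le0$ outside $Q_r(x)$, and $\partial_1\varphi\le-1/r$ on $B_r(x)$.

The function $\pi-\rho_r*\pi$ is obtained from $v_iv_j$ by the bounded multipliers $(\hat\rho(r\xi)-1)\xi_i\xi_j/|\xi|^2$. Their kernels are supported in $B_r$, by Newton's theorem. Also $\nabla\rho_r*\pi=\sum_{j\ge1}\nabla S_{2^jr}\pi$, which is at most $CE/r$ on $B$ by \eqref{Spi}. With $c_0:=\rho_r*\pi(x)$ we get
\[
\fint_B|\pi-c_0|^2\le C(\delta)\eps_0^2E .
\]
Divide \eqref{lei} by $r^2$ and use \eqref{force}:
\[
\fint_{B_r(x)}\big(|v|^2+r|\nabla v|^2\big)\le C\fint_{Q_r(x)}|v|^2+C(\delta)\big(r^{-1}+\eps_0\big)E+C(r+|x|)^{-2}.
\]
Take the supremum over $r\ge\ell$ and absorb the term with $E$.
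\end{proof}

Next we need a comparison principle whose constants do not depend on any decay of $v$.

\begin{lem}\label{comp}
Let $\eps\in(0,1)$ and $D:=\{\psi>\tau,\ y_1>s\}$. If $\Psi\in C^2(\overline D)$ and $L\Psi\le h$ with $0\le h\in L^\infty(D)$, then for $x\in D$
\[
\Psi(x)\le\sup_{\partial D\cap\{y_1=s\}}|\Psi|+e^{-\kappa(\psi(x)-\tau)}\sup_D|\Psi|+C\sup_{D\cap B_2(x)}h+C_\eps\int_D\frac{h(y)\,dy}{(1+|x_1-y_1|)^{1-\eps}} .
\]
\end{lem}

\begin{proof}
The function $W(y):=\int_{-\infty}^{y_1}e^{-|\sigma-\sigma_0|/4}d\sigma$ satisfies $0\le W\le8$ and $LW\ge\frac14e^{-|y_1-\sigma_0|/4}$. Hence the Dirichlet Green's functions of $L$ on balls increase to a Green's function on $\R^3$. We denote it by $k(y)$, for fixed $x$. It solves $-\Delta k-U\cdot\nabla k=\delta_x$, and
\begin{equation}\label{green}
\int_{|y_1-\sigma_0|<3}k\le C\quad(\sigma_0\in\R),\qquad\int|\nabla\min(k,m)|^2\le m\quad(m>0).
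\end{equation}
The second bound follows by testing the approximating equations with their truncated solutions; the drift drops out because $\Div U=0$.

By Harnack's inequality, $k\le C$ outside $B_2(x)$, and $k\to0$ as $|y'|\to\infty$ in every slab. For the same reason $\int k(\sigma,y')\,dy'\le C$ if $|\sigma-x_1|\ge2$.

Let $T:=|y_1-x_1|\ge8$ and $m:=k(y)$. By the maximum principle, the component of $\{k>m/2\}$ containing $y$ either contains $x$ or is unbounded. In both cases it meets the plane $\{y_1=\sigma\}$ for all $\sigma$ in an interval of length $T$. On each such plane with $|\sigma-x_1|\ge2$, Harnack's inequality shows that $\theta:=\min(k,m)\ge cm$ on a unit disc. The planar Gagliardo--Nirenberg inequality gives, for $1<r<\infty$,
\[
cm\le\|\theta\|_{L^r(\R^2)}\le C_r\|\nabla\theta\|_{L^2(\R^2)}^{1-1/r}\|\theta\|_{L^1(\R^2)}^{1/r}.
\]
Integrating in $\sigma$ and using \eqref{green}, we find $Tm^{2r/(r-1)}\le C_rm$. Choosing $r$ large, we conclude that $k(y)\le C_\eps(1+|x_1-y_1|)^{-1+\eps}$ outside $B_2(x)$.

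The Green potential of $1_Dh$ is non-negative and solves $L(\cdot)=h$ in $D$. The assertion now follows from \eqref{barrier} and the maximum principle in the bounded domain $D$.
\end{proof}

We turn to the consequences of \eqref{growthv}. By Poincar\'e's inequality, the variance of $v$ on the convex set $\cone_{2\delta}\cap B_r$ is at most $Cr^{\alpha-1}$. So the mean values for the radii $r$ and $2r$ differ by at most $Cr^{(\alpha-1)/2}$. They tend to zero as $r\to\infty$. Hence $\fint_{\cone_{2\delta}\cap B_r}|v|^2\le Cr^{\alpha-1}$, and Lemma \ref{energy} with $x=0$ gives
\begin{equation}\label{global}
\fint_{B_r}|v|^2\le Cr^{\alpha-1}\qquad(r\ge1).
\end{equation}
By \eqref{Spi}, $\rho_\ell*\pi$ converges to a constant as $\ell=2^j\to\infty$. We normalize $p$ so that this constant is zero. Then $\pi=\sum_{j\in\mathbb Z}S_{2^j}\pi$.

For a large parameter $R$ and a small $\eps>0$ we put
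\[
a:=R^{-1/6},\qquad z:=R^{\alpha-1},\qquad\Lambda:=R^\eps,
\]
so that
\begin{equation}\label{az}
a^6R^\alpha=z,\qquad a^3\le z=a^2R^{\alpha-2/3}.
\end{equation}
We write $X\lesssim Y$ if $X\le C\Lambda^NY$, where $N$ is an absolute number. From now on the constants $C$ may depend on $\eps$ and on the solution, but not on $R$ or on the parameter $\tau$ below. Only finitely many values of $N$ occur. We fix $\eps$ so small that $\Lambda^N\sqrt z=o(a)$ and $\Lambda^Na=o(1)$ for all of them. This is where $\alpha<\frac23$ is used.

Two facts will be used repeatedly. First, let $F$ have bounded derivatives of all orders and let $A\ge R^{-1}$. By interpolation,
\begin{equation}\label{interp}
\|F\|_{L^2(B_2(y))}\lesssim A\quad\Longrightarrow\quad|F|+|\nabla F|\lesssim A\ \text{ on }B_1(y).
\end{equation}
Second,
\begin{equation}\label{pbound}
|\pi(y)|\le C\log R\,\sup_{r>0}\fint_{B_r(y)}|v|^2+CR^{-1}\qquad(|y|\le R^2).
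\end{equation}
To see this, bound $S_\ell\pi$ by $C\ell$ for $\ell<R^{-1}$, by \eqref{Spi} for $R^{-1}\le\ell\le R^3$, and by \eqref{Spi} and \eqref{global} for $\ell>R^3$.

We now select a good cross-section. Put $Z(s):=\int_{\cone_{2\delta}\cap\{y_1=s\}}|\nabla v|^2\,dy'$.

\begin{lem}\label{plane}
For large $R$ there is $s_0\in[-2R,-R]$ such that, for all $r>0$,
\begin{equation}\label{good}
\int_{s_0-r}^{s_0+r}Z\,ds\le Czr,\qquad\fint_{B_r(y)}|v|^2\le Cz\log^2R\quad(y\in\cone_\delta,\ y_1=s_0).
\end{equation}
In the layer $\mathcal L:=\{\psi\ge\frac3{4a},\ |y_1-s_0|\le20\Lambda\}$ we have $|v|^2+|\nabla v|^2+|H|\lesssim z$.
\end{lem}

\begin{proof}
For $r\le R$, the first estimate follows from \eqref{growthv} and the weak type $(1,1)$ inequality for the maximal function. For $r\ge R$ it follows from \eqref{growthv} directly.

Let $y\in\cone_\delta$ with $y_1=s_0$. For $r\ge cR$ the second estimate follows from \eqref{global}. For $r\le cR$ we have $B_r(y)\subset\cone_{2\delta}$, and the variance of $v$ on $B_r(y)$ is at most $Cr^{-1}\int_{B_r(y)}|\nabla v|^2\le Cz$. Summing the differences of the mean values over dyadic radii proves the estimate for $r\ge R^{-1}$. For smaller $r$ we use that $\nabla v$ is bounded.

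By \eqref{good} and \eqref{interp}, $|v|^2+|\nabla v|^2\lesssim z$ within distance $2$ of $\mathcal L$. By \eqref{good} and \eqref{pbound},
\[
|H|\le C\sqrt z\log R\qquad\text{on }\cone_\delta\cap\{y_1=s_0\}.
\]
Apply the last bound with $R^3$ in place of $R$. This gives $s_1\in[-2R^3,-R^3]$ with $|H|\le z$ on $\cone_\delta\cap\{y_1=s_1\}$. Now use Lemma \ref{comp} for $\pm H$ in $D=\{\psi>\frac1{2a},\ y_1>s_1\}$, with $h=|\omega|^2+C|y|^{-5}$. Since $|H|\le CR^3$ in $D$, the exponential term is negligible on $\mathcal L$. For $x\in\mathcal L$, \eqref{good} and \eqref{az} show that the integral term is at most
\[
C\int_{s_1}^0\frac{Z(s)+a^3}{(1+|s-x_1|)^{1-\eps}}\,ds\lesssim z.\qedhere
\]
\end{proof}

The next lemma propagates smallness from this cross-section down to distance $1/a$ from the origin. Let $K_\tau:=\{\psi\ge\tau,\ y_1\ge s_0\}$.

\begin{lem}\label{prop}
Let $R$ be sufficiently large and $\tau\ge1/a$. If
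\begin{equation}\label{ind}
|v|\le a\quad\text{and}\quad|H|\le a^2
\end{equation}
on $K_\tau$, then \eqref{ind} holds on $K_{\tau-1}$. Moreover,
\begin{equation}\label{balls}
\fint_{B_r(x)}\big(|v|^2+r|\nabla v|^2\big)\le Ca^2\qquad(x\in K_{\tau-1},\ r\ge1).
\end{equation}
\end{lem}

\begin{proof}
We use the enlarged sets $K^j:=\{\psi\ge\tau-j\Lambda,\ y_1\ge s_0-j\Lambda\}$, $j\le20$. They lie in $\cone_\delta\cap B_{CR}$, and $|y|\ge\frac3{4a}$ on them.

\medskip\noindent\emph{Step 1: Bounds beyond $K_\tau$.}
Let $x\in K_{\tau-1}$ and $r\ge1$. Either $Q_r(x)\subset K_\tau$, or $Q_r(x)\subset B_{Cr}((s_0,x'))$. In both cases $\fint_{Q_r(x)}|v|^2\le a^2$, by \eqref{ind} or \eqref{good}. Lemma \ref{energy} gives \eqref{balls}.

If $y\in K^{20}\setminus\mathcal L$, then $y-20\Lambda e_1\in K_\tau$. Hence \eqref{balls}, \eqref{good}, \eqref{interp} and \eqref{pbound} give
\begin{equation}\label{rough}
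\sup_{r>0}\fint_{B_r(y)}|v|^2+|\nabla v(y)|^2+|p(y)|\lesssim a^2\qquad(y\in K^{20}).
\end{equation}
In particular, $|LH|\lesssim a^2$ on $K^{20}$. In the domain $\{\tau-20\Lambda<\psi<\tau,\ y_1>s_0\}$ we compare $\pm H$ with
\[
C\Lambda^Na^2(1+\tau-\psi)+CR\,e^{-\kappa(\psi-\tau+20\Lambda)}.
\]
By \eqref{barrier}, \eqref{ind} and Lemma \ref{plane}, the maximum principle applies. Since $v_1=H-p-\frac12|v|^2$, we obtain
\begin{equation}\label{v1}
|H|+|v_1|\lesssim a^2\qquad\text{on }K^{10}.
\end{equation}

\medskip\noindent\emph{Step 2: The pressure gradient.}
Let $y\in K^{10}$ and let $\ell$ be dyadic. If $R^{-2}\le\ell\le c|y|$, then $B_\ell(y)\subset\cone_{2\delta}\cap B_{CR}$, and \eqref{Spi} and \eqref{rough} give
\[
|\nabla S_\ell\pi(y)|^2\lesssim a^2\fint_{B_\ell(y)}|\nabla v|^2 .
\]
There are $O(\log R)$ such scales. If $\ell>c|y|$, the geometric mean of \eqref{rough} and \eqref{global} gives $|\nabla S_\ell\pi(y)|\lesssim a\ell^{(\alpha-3)/2}$. These terms add up to $\lesssim a|y|^{(\alpha-3)/2}$. The scales $\ell<R^{-2}$ contribute $O(R^{-2})$. We square, integrate over $K^{10}$ and use \eqref{growthv}. Since $|\nabla P|\le|\nabla\pi|+|\nabla p_g|+|v||\nabla v|$, the result is
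\begin{equation}\label{gradP}
\int_{K^{10}}|\nabla P|^2\lesssim a^2R^\alpha .
\end{equation}

\medskip\noindent\emph{Step 3: The streamwise vorticity.}
Let $\zeta(\sigma):=(1+e^{\kappa\sigma})^{-1}$. Then $0<-\zeta'\le\kappa\zeta$ and $|\zeta''|\le\kappa|\zeta'|$. Fix $s\ge s_0$, and put $\sigma_1:=\tau-8\Lambda-\psi(y)$, $\sigma_2:=y_1-s$,
\[
\varphi_0:=\zeta(\sigma_1)\zeta(\sigma_2),\qquad\mu:=|\zeta'(\sigma_1)|\zeta(\sigma_2)+\zeta(\sigma_1)|\zeta'(\sigma_2)| .
\]
We have $-U\cdot\nabla\varphi_0\ge\mu/2$ and $|\Delta\varphi_0|\le(\frac18+C(\delta)\kappa)\mu\le\mu/4$.

Let $\chi=\chi(y_1)$ increase smoothly from $0$ to $1$ across the slab $\Sigma:=\{s_0-1<y_1<s_0\}$. Put $\varphi:=\chi^2\varphi_0$ and $\nu:=\chi^2\mu+1_\Sigma\varphi_0$. Then
\[
|\nabla\varphi|^2\le C\varphi\nu,\qquad-\Delta\varphi-U\cdot\nabla\varphi\ge\tfrac14\nu-C1_\Sigma\varphi_0 .
\]
Testing an equation $L\theta=\Div\tilde F$ with $\varphi\theta$ therefore gives
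\begin{equation}\label{flux}
\mathcal E(\theta):=\int\big(\varphi|\nabla\theta|^2+\nu|\theta|^2\big)\le C\int_\Sigma\varphi_0|\theta|^2+C\int\varphi|\tilde F|^2 .
\end{equation}
The integrands below are bounded multiples of $\varphi_01_{\{y_1>s_0-1\}}$. The complement of $K^{10}$ thus contributes $O(R^3e^{-\kappa\Lambda})$. This is smaller than every power of $R^{-1}$, and we omit it.

For $\theta=\omega$ and $\theta=\beta$, the integral over $\Sigma$ is at most $Cz$, by \eqref{good}. Also $\int_{K^{10}}|g|^2\le Ca^7$. The vorticity equation in \eqref{LH} is in divergence form with $|\tilde F|\le C(|v||\omega|+|g|)$. Hence \eqref{flux}, \eqref{rough} and \eqref{growthv} give
\[
\mathcal E(\omega)\lesssim a^2R^\alpha .
\]
Now apply \eqref{flux} to \eqref{Lbeta}. By \eqref{v1}, \eqref{gradP} and \eqref{az},
\[
\mathcal E(\beta)\lesssim z+a^4\cdot a^2R^\alpha+I\lesssim z+I,\qquad I:=\int\varph i\,\beta^2|\nabla v_1|^2 .
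\]
Put $J:=\int\varphi\beta^4\le2\int\varphi\beta^3(\partial_2v_3-\partial_3v_2)$. We integrate by parts in $J$ and in $I$, taking one derivative off $v'$ and $v_1$, respectively. Since $|\Delta v_1|\le C|\nabla\omega|$, we find
\[
J\lesssim a\,J^{1/2}\mathcal E(\beta)^{1/2},\qquad I\lesssim a^2I^{1/2}\mathcal E(\beta)^{1/2}+a^2J^{1/2}\mathcal E(\omega)^{1/2}.
\]
Consequently $I\lesssim a^4\mathcal E(\beta)+a^3\mathcal E(\beta)^{1/2}\mathcal E(\omega)^{1/2}$. After absorption,
\[
\mathcal E(\beta)\lesssim z+a^6\mathcal E(\omega)\lesssim z.
\]
As $\nu\ge c$ on $K^8\cap\{s<y_1<s+1\}$, we have proved
\begin{equation}\label{slab}
\int_{K^8\cap\{s<y_1<s+1\}}\omega_1^2\lesssim z\qquad\text{uniformly in }s\ge s_0 .
\end{equation}
By \eqref{interp} and Lemma \ref{plane}, also $\omega_1^2\lesssim z$ pointwise on $K^7$.

\medskip\noindent\emph{Step 4: The Bernoulli function.}
By \eqref{lamb} there is an absolute constant $C_1$ with
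\[
|\omega|^2\le C_1\big(\omega_1^2+|\nabla H|^2+|\nabla\omega|^2+|g|^2\big).
\]
Put $\Psi:=-H+C_1H^2+C_1|\omega|^2$. On $K^7$ both $H$ and $\nabla v$ are small, so \eqref{LH} yields
\[
L\Psi\le2|\omega|^2-2C_1\big(|\nabla H|^2+|\nabla\omega|^2\big)+C|y|^{-5}\le2C_1\omega_1^2+C|y|^{-5}.
\]
It also yields $LH\le C|y|^{-5}$. Apply Lemma \ref{comp} to $\Psi$ and to $H$ in $\{\psi>\tau-7\Lambda,\ y_1>s_0\}$. The boundary values at $y_1=s_0$ are controlled by Lemma \ref{plane}, and the sources by \eqref{slab} and \eqref{az}. We get the upper bounds $\Psi\lesssim z$ and $H\lesssim z$ on $K^5$. Together they imply
\begin{equation}\label{Hsmall}
|H|+|\omega|^2\lesssim z\qquad\text{on }K^5.
\end{equation}
In particular, $|H|\le a^2$ on $K_{\tau-1}$.

\medskip\noindent\emph{Step 5: The velocity.}
Let $x\in K_{\tau-1}$. In view of \eqref{v1}, it remains to estimate $v'(x)$. With a dyadic $\ell_*\in[R,2R)$ we write
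\[
v'(x)=\rho_{\ell_*}*v'(x)+\sum_{\ell\le\ell_*}S_\ell v'(x),
\]
where the sum is over dyadic $\ell$. The first term is $O(\sqrt z)$ by \eqref{global}. Since $S_\ell v=-\vartheta_\ell*\curl\omega$, \eqref{Hsmall} shows that the terms with $\ell\le\Lambda$ add up to $\lesssim\sqrt z$. If $\ell>\Lambda$ and $x_1-s_0\le(M+1)\ell$, then $|S_\ell v(x)|\lesssim\sqrt z$ by \eqref{good}.

For the remaining $\ell$ we move upstream to $\bar x:=x-M\ell e_1$, so that $B_\ell(\bar x)\subset K_\tau$. We use \eqref{steady} in the form
\begin{equation}\label{d1}
\partial_1v=\Delta v-\Div(v\otimes v)-\nabla p+g.
\end{equation}
Apply $S_\ell$ and integrate from $\bar x$ to $x$. By \eqref{balls}, \eqref{Spi} and \eqref{force},
\[
|S_\ell v(x)-S_\ell v(\bar x)|\le C(a/\ell+a^2).
\]
Since $\Div v=0$, we have
\[
\Delta v_2=\partial_1(\partial_1v_2)-\partial_1\partial_2v_1-\partial_3\omega_1,\qquad
\Delta v_3=\partial_1(\partial_1v_3)-\partial_1\partial_3v_1+\partial_2\omega_1 .
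\]
Insert \eqref{d1} in the first terms and convolve with $\vartheta_\ell$. Using \eqref{ind}, \eqref{rough}, \eqref{v1}, \eqref{force} and \eqref{slab}, we obtain
\[
|S_\ell v'(\bar x)|\le C\fint_{B_\ell(\bar x)}\Big(\frac{|v|}\ell+|v|^2+|p|+\ell|g|+|v_1|+\ell|\omega_1|\Big)\le\frac{Ca}\ell+C\Lambda^N(a^2+\sqrt z).
\]
There are $O(\log R)$ scales in $(\Lambda,\ell_*]$, and the terms $Ca/\ell$ form a geometric series. Altogether,
\[
|v(x)|\le Ca/\Lambda+C\Lambda^N(a^2+\sqrt z)\le a
\]
for large $R$.
\end{proof}

The last part of the argument is a standard bootstrap, along the lines of \cite{Galdi,GK,Eiter}. We recall the facts needed. By \cite[Sections VII.3, VII.4]{Galdi} and \cite[Section 3]{Eiter}, $\nabla\Gamma\in L^{7/5}(\R^3)$ and
\begin{equation}\label{oseen}
|\nabla^j\Gamma(x)|\le C\big(|x|d(x)\big)^{-1-\frac j2}\quad(|x|\ge1),\qquad\|\Gamma*h\|_{\frac{2r}{2-r}}\le C\|h\|_r\quad(1<r<2).
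\end{equation}
In particular, $\|\nabla\Gamma\|_{L^4(B^R)}\le C/R$ for $R\ge1$. For $\eta_{A,B}:=(1+|x|)^{-A}d(x)^{-B}$, the convolution estimates of \cite{KNP}, in the form \cite[Theorem 3.1]{Eiter}, give
\begin{equation}\label{knp}
|\nabla\Gamma|*\eta_{2,B}\le C\eta_{1+\frac B2,\frac{1+B}2}\quad(B=0,\tfrac12),\qquad|\nabla\Gamma|*\eta_{2,2}\le C\eta_{\frac32,\frac32}\log(2+|x|).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
For $\tau\ge2R$ the set $K_\tau$ is empty, so \eqref{ind} holds on it. By induction, Lemma \ref{prop} gives \eqref{balls} for every $x\in K_{1/a}$. Choose $x=-(2/a)e_1$ and $r=4/a$. Then
\[
\int_{B_{2/a}}|\nabla v|^2\le Ca^2r^2\le C .
\]
Letting $R\to\infty$, we conclude that $\nabla v\in L^2(\R^3)$. With Lemma \ref{osc}, this proves the first assertion.

Now $v\in L^6$, and $v=\Gamma*(g-v\cdot\nabla v)$. For large $R$, \eqref{oseen} shows that $V\mapsto\Gamma*(1_{B^R}V\cdot\nabla v)$ is a contraction on $L^6$ and on $L^6\cap L^{8/3}$. Since $\Gamma*(g-1_{B_R}v\cdot\nabla v)$ lies in the smaller space, so does $v$.

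Put $\Theta:=\proj(u\otimes u)\in L^1_{loc}$. By Lemma \ref{osc}, $\Theta=v\otimes v+O(|x|^{-6})$, so $\Theta\in L^{4/3}\cap L^\infty$ outside a ball. We have
\begin{equation}\label{repv}
\bar u=\Gamma*\proj f-\nabla\Gamma*\Theta,
\end{equation}
because both sides solve the same Oseen system and vanish at infinity.

Let $m(R):=\|\bar u\|_{L^\infty(B^R)}$ with $R$ large. For $|x|\ge2R$, split the last convolution in \eqref{repv} into a fixed ball, the rest of $B_R$, and $B^R$. This gives
\[
m(2R)\le\frac CR+C\|\nabla\Gamma\|_{L^4(B^R)}+\|\nabla\Gamma\|_{7/5}\|\Theta\|_{L^{7/2}(B^R)}\le\frac CR+\frac14m(R).
\]
Hence $m(R)\le C/R$, and $\Theta=O(\eta_{2,0})$ at infinity. The part of $\Theta$ in a fixed ball contributes $O(\eta_{\frac32,\frac32})$ to \eqref{repv}. Two applications of \eqref{knp} thus give first $\bar u=O(\eta_{1,\frac12})$ and then $\bar u=O(\eta_{\frac54,\frac34})+O(\eta_{1,1})=O(\eta_{1,1})$.

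So $\Theta=O(\eta_{2,2})$. The expansion \eqref{exp0} follows from \eqref{repv} and \eqref{knp}, together with the mean value theorem applied to $\Gamma*\proj f$.

Finally, $\projc(u\otimes u)=O(|x|^{-4})$. The expansion \eqref{exp1} follows in the same way from \eqref{repw}, \eqref{kconv} and \eqref{gperp}.
\end{proof}

\section{An unbounded time-periodic solution}\label{secex}

We use the following blow-up theorem, due to OpenAI (2026), in the form proved by \textsc{Lei} and \textsc{Ren} \cite[Corollary 1.3]{LR}.

\begin{quote}
There are $F\in C_0^\infty((0,\infty)\times\R^3)^3$ and a smooth solution $V$ on $[0,1)\times\R^3$ of the Navier--Stokes equations with force $F$, unit viscosity and no drift, with the following properties. Velocity and pressure vanish for small $t$ and outside a fixed compact subset of $\R^3$. Moreover, $V\in L^\infty(0,1;L^2)$, $\nabla V\in L^2((0,1)\times\R^3)$, and $\|V(t)\|_\infty\to\infty$ as $t\to1$.
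\end{quote}

We insert a small copy of $V$ into the flow once per period, and close the orbit by a fixed point argument.

\begin{proof}[Proof of Theorem \ref{example}]
Write $\mathcal N(y):=\partial_ty-\Delta y+\partial_1y+y\cdot\nabla y$. Extend $V$ and $F$ by zero to negative times. For small $\eps>0$ put
\[
V_\eps(t,x):=\eps^{-1}V\Big(1+\frac t{\eps^2},\frac{x-te_1}\eps\Big),\qquad F_\eps(t,x):=\eps^{-3}F\Big(1+\frac t{\eps^2},\frac{x-te_1}\eps\Big).
\]
For $t<0$ we have $\mathcal N(V_\eps)=F_\eps$ up to a gradient. For $t\le\eps^2$, and where they are defined, both fields are supported in $B_{r_0\eps}$ with a fixed $r_0$. By the equation, $V_\eps(t)$ has a weak limit $V_\eps(0)$ in $L^2$ as $t\to0$, and $\|V_\eps(0)\|_2\le C\eps^{1/2}$.

Let $y$ be smooth and solenoidal on $Q:=[-2\eps^2,\eps^2]\times\overline{B_{2r_0\eps}}$. Choose smooth cut-off functions as follows: $\chi_1=0$ on $(-\infty,-\frac32]$ and $\chi_1=1$ on $[-1,\infty)$; $\chi_2=1$ on $(-\infty,0]$ and $\chi_2=0$ on $[\frac12,\infty)$; $\chi_3\in C_0^\infty(B_{2r_0})$ and $\chi_3=1$ on $B_{r_0}$. Define
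\begin{gather*}
\mathcal By:=\chi_1(t/\eps^2)\curl\Big(\chi_3(x/\eps)\int_0^1\sigma\,y(t,\sigma x)\times x\,d\sigma\Big),\\
f[y]:=\chi_2(t/\eps^2)\big(\mathcal N(y-\mathcal By)-\mathcal N(y)+F_\eps\big),\qquad j[y]:=V_\eps(0)-\mathcal By(0).
\end{gather*}
The force $f[y]$ is smooth and supported in $Q$. The field $y-\mathcal By$ vanishes on $[-\eps^2,0]\times B_{r_0\eps}$. Therefore, if $y$ is an unforced solution, then $y-\mathcal By+V_\eps$ is a solution with force $f[y]$ for $t<0$. With $\theta:=\min(1,\|y\|_{C^2(Q)}^{-2})$ we have
\begin{equation}\label{smallf}
\|\theta f[y]\|_{L^1(L^2)\cap L^2(L^{6/5})}+\|\theta j[y]\|_2\le C\eps^{1/2},\qquad\Big|\int y(0)\cdot\theta j[y]\,dx\Big|\le C\eps^2 .
\end{equation}

Consider solenoidal fields with mean zero on the torus $(\R/n\mathbb Z)^3$, with $n$ large. We use Leray's regularization, in which $y\cdot\nabla y$ is replaced by $(\rho_{1/n}*y)\cdot\nabla y$. Given $y_0\in L^2$, let $y$ be the unforced solution with $y(-\per/2)=y_0$. Let $\tilde y$ be the solution on $[0,\per/2]$ with initial value $y(0)+\theta j[y]$, driven by $\theta f[y]$ minus its spatial mean.

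The map $y_0\mapsto\tilde y(\per/2)$ is continuous and compact. By Poincar\'e's inequality and \eqref{smallf}, $\|\tilde y(\per/2)\|_2\le e^{-c_n}\|y_0\|_2+C$ with $c_n>0$. By Schauder's theorem the map has a fixed point. Let $Y_n$ be the periodic field equal to the corresponding $y$ on $[-\per/2,0)$ and to $\tilde y$ on $[0,\per/2)$.

The following estimates are uniform in $n$, since the homogeneous Sobolev inequalities for functions with mean zero do not depend on the period. The energy balance over one period and \eqref{smallf} give
\[
\int_0^\per\|\nabla Y_n\|_2^2\,dt\le C\eps .
\]
So $\|\nabla y\|_2^2\le C\eps$ at some time in $(-\per/2,-\per/4)$. We use the inequality $\frac d{dt}\|\nabla y\|_2^2+\|\Delta y\|_2^2\le C\|\nabla y\|_2^6$ and the usual higher-order estimates. For small $\eps$ and $|t|\le\per/8$ they show that $y$ is $O(\eps^{1/2})$ in $L^6\cap L^\infty$, and that each of its derivatives is $O(\eps^{1/2})$ in $L^2\cap L^\infty$. We fix $\eps$ so small that this forces $\theta=1$.

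Next put $W:=y(0)$ and test the equation with $Y_n-W$. For $0<t<\per$ we get
\[
\frac d{dt}\|Y_n-W\|_2^2\le C\big(1+\|\nabla Y_n\|_2\big)\|Y_n-W\|_2+C .
\]
The initial value of $Y_n-W$ is $j[y]$. Hence $Y_n-W$, and with it $\projc Y_n$, is bounded in $L^\infty(\T;L^2)$.

Let $n\to\infty$. By the Aubin--Lions lemma, a subsequence of $Y_n$ converges in $L^3_{loc}$ to a field $Y$ satisfying \eqref{h1} and \eqref{h2}. The unforced solutions converge smoothly on $Q$ to a limit, again denoted by $y$. On $(0,\per)$, the field $Y$ is a weak solution with force $f[y]$ and initial value $y(0)+j[y]$. On $Q\cap\{t<0\}$ it coincides with $y$. Define
\[
u:=Y+1_{\{t<0\}}(V_\eps-\mathcal By),\qquad f:=f[y]\qquad\text{for }|t|\le\per/2,
\]
and extend both periodically. The two one-sided weak limits of $u$ at $t=0$ agree, so $u$ satisfies the identity in Definition \ref{def}. It also satisfies \eqref{h1} and \eqref{h2}, and thus lies in $L^{10/3}+L^6$. It equals $V_\eps$ on $(-\eps^2,0)\times B_{r_0\eps}$, and so it is unbounded.

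Outside $B_1$ the fields $Y_n$ are unforced and have no jump, and their pressures are bounded in $L^{5/3}+L^3$. So $u$ inherits the local energy inequality there. The integral of $|u|^3+|\mathfrak p|^{3/2}$ over $\T\times B_3(x)$ tends to zero as $|x|\to\infty$. After a Galilean transformation, the $\eps$-regularity theorem \cite{CKN,Lin} shows that $u$ is uniformly H\"older continuous for large $|x|$. Therefore $u\to0$ uniformly, and $u$ is a very weak solution. A translation in $x$ moves the singularity to $\{|x|>1\}$.
\end{proof}

\end{document}
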